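\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\bvq}{\overline{\mathbf{q}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vlam}{\boldsymbol{\lambda}}
\newcommand{\vsig}{\boldsymbol{\sigma}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\numin}{\nu_{\min}}
\newcommand{\amax}{a_{\max}}
\newcommand{\se}{^{(\epsilon)}}
\newcommand{\cT}{\mathcal{T}}
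\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\title{A Short Proof of the Heavy-Traffic Queue Length Formula\\ for a Switch under the MaxWeight Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an $n\times n$ switch under the MaxWeight algorithm, with load $1-\epsilon$ at every port and positive traffic at every queue. Maguluri and Srikant proved that the steady-state mean of the total queue length is $\left(1-\frac{1}{2n}\right)\|\vsig\|^2/\epsilon$ up to explicit $o(1/\epsilon)$ terms, where $\vsig$ lists the standard deviations of the arrivals. We give a short proof of their theorem, error terms included. One quadratic drift inequality, for the distance to a sublevel set, replaces the collapse onto a cone, the general tail theorems for Markov chains and the higher moment estimates of the earlier proofs. The only outside results needed are Birkhoff's theorem and Foster's criterion. The error terms also improve. For uniform Bernoulli traffic the mean total queue length is at most $n/\epsilon+O(n^2\log(2/\epsilon))$. Hence MaxWeight has optimal scaling at $\epsilon=n^{-\beta}$ for every $\beta>1$, where the original analysis required $\beta>4$.
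\end{abstract}

\section{Introduction}

An input-queued switch holds $n^2$ queues, one for each pair of an input port and an output port. In each time slot it chooses a matching of inputs to outputs and offers one unit of service to every matched queue. The MaxWeight algorithm chooses a matching whose queues hold the most packets.

MaxWeight is throughput optimal \cite{TE,MAW}, but its queue lengths are harder to determine. The heavy-traffic theory for a single saturated port is due to Stolyar \cite{Stolyar}. For several saturated ports, Shah and Wischik \cite{SW} proved a multi-dimensional state space collapse, and Kang and Williams \cite{KW} obtained a diffusion limit. Maguluri and Srikant \cite{MS} then found the exact heavy-traffic limit of the mean total queue length when all ports are saturated, by extending the drift method of Eryilmaz and Srikant \cite{ES}. Their theorem is the subject of this paper.

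The proof in \cite{MS} has two parts. One is an identity, obtained by setting the drift of a quadratic function to zero. Maguluri, Burle and Srikant \cite{MBS} shortened this part by writing the function as the squared norm of a projection onto a subspace. That form is also used for generalized switches in \cite{HM}, and in \cite{HVM}, where the error is shown to be $O(\log(1/\epsilon))$. These are the simplest earlier proofs that we know, and we keep their identity. The other part, which holds the difficulty, bounds the term of the identity that couples the queue lengths with the unused service. Here all of these papers follow one route. They project the state onto a cone, use the polar cone to estimate two quadratic drifts, and pass to a square root to get a negative drift for the distance to the cone. A tail theorem of Hajek \cite{Hajek} or of Bertsimas, Gamarnik and Tsitsiklis \cite{BGT} then bounds the moments of this distance, and H\"older's inequality bounds the coupling term. A further Lyapunov argument shows that the quadratic function has a finite mean.

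In this paper, we replace that route. We work with the amount $f(\vq)$ by which the weight of the best matching exceeds the expected weight of the arrivals. The coupling term is bounded by $f$ directly, because the schedule has maximum weight (Lemma~\ref{lem:opt}). To control $f$, we expand the squared distance to the set $\{f\le m\}$ (Lemma~\ref{lem:drift}). In steady state this gives
\[
2\,\bE[f-m]^+\le b\,\bP(f>m-b)\qquad\text{for all } m\ge0,
\]
with a constant $b$ that does not depend on the load. By Markov's inequality, $\bE[f-m]^+$ then at least halves whenever $m$ grows by $2b$. This one estimate supplies both the collapse and the finiteness of moments, at every load below one.

The argument draws on ideas from convex optimization. It is well known that queues under MaxWeight-type rules follow a stochastic subgradient method; see Huang and Neely \cite{HN}, who also prove exponential attraction to the optimal multiplier. The expansion in Lemma~\ref{lem:drift} is the standard one-step inequality for that method. Yang and Lin \cite{YL} compare a subgradient iterate with the nearest point of a sublevel set, and Beretta et al.\ \cite{BCCP} use distances to a sublevel interval to bound the last iterate on the line. We have not seen sublevel sets used in this way for the switch.

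\emph{Note on Notation:}
Bold letters are $n\times n$ matrices, viewed as vectors in $\bR^{n^2}$, with $\ip{\vx}{\vy}=\sum_{ij}x_{ij}y_{ij}$ and $\|\vx\|^2=\ip{\vx}{\vx}$. Inequalities and the positive part $[\cdot]^+$ act entrywise, and $\bE[X]^+$ is the mean of $[X]^+$. The matrix of all ones is $\vone$, and $\cI(\cdot)$ is an indicator. The \emph{line sums} of a matrix are its row sums and column sums.

\section{Preliminaries}

This section recalls the model of \cite{MS} and collects the linear algebra that we need.

\subsection{The Switch and the MaxWeight Algorithm}\label{sub:model}

Fix a doubly stochastic matrix $\vnu$ with $\numin\triangleq\min_{ij}\nu_{ij}>0$, and note that $\numin\le1/n$. For each $0<\epsilon<1$ we have one system. Its arrivals $a_{ij}(t)$ are integers in $[0,\amax]$, independent across queues and i.i.d.\ in time, where $\amax\ge1$ does not depend on $\epsilon$. Their means form the matrix $\vlam\se=(1-\epsilon)\vnu$, and their standard deviations form the matrix $\vsig\se$. We usually drop the superscript.

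Let $\mathcal S^*$ be the set of permutation matrices. In slot $t$, MaxWeight picks a schedule $\vs(t)\in\mathcal S^*$ that maximizes $\ip{\vq(t)}{\vs}$. Ties are broken by any fixed, possibly randomized, rule that depends only on $\vq(t)$. The arrivals $\va(t)$ are independent of the past and of $\vs(t)$, and
\[
\vq(t+1)=[\vq(t)+\va(t)-\vs(t)]^+=\vq(t)+\va(t)-\vs(t)+\vu(t).
\]
We write $\vq,\va,\vs,\vu$ for the variables of one slot and $\vq'$ for the next state. The unused service $\vu$ has entries in $\{0,1\}$, and it occurs only at scheduled queues that are empty:
\begin{equation}\label{eq:u}
\vzero\le\vu\le\vs,\qquad \ip{\vq}{\vu}=0.
\end{equation}
Set $b\triangleq n(\amax+1)$. Since $\ip{\va}{\vs}\ge0$ and $a_{ij}^2\le\amax a_{ij}$,
\begin{equation}\label{eq:b}
\bE\left[\|\va-\vs\|^2\,\middle|\,\vq\right]\le\bE\|\va\|^2+n\le b.
\end{equation}

We use Foster's criterion \cite{MT} in the following form. Suppose that a Markov chain on a countable set has a state that can be reached from every state and has a self-loop. Suppose also that some nonnegative function has expected one-step drift that is bounded above, and is at most $-1$ outside a finite set. Then the chain converges in distribution, from every initial state, to its unique stationary law.

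\subsection{Geometry of Doubly Stochastic Matrices}

Define the \emph{excess weight} of a matrix $\vy\ge\vzero$ by
\[
f(\vy)\triangleq\max_{\vs\in\mathcal S^*}\ip{\vy}{\vs}-\ip{\vy}{\vlam}.
\]
Birkhoff's theorem says that every doubly stochastic matrix is a convex combination of permutation matrices. So the maximum is unchanged if it is taken over all doubly stochastic matrices. Comparing with $\vnu$ gives
\begin{equation}\label{eq:coercive}
f(\vy)\ge\epsilon\ip{\vy}{\vnu}\ge\epsilon\,\numin\sum_{ij}y_{ij}.
\end{equation}
The next lemma comes from perturbing $\vnu$ inside the capacity region, a device also used in \cite{MS}.

\begin{lemma}\label{lem:opt}
Let $\vs$ be a MaxWeight schedule for $\vq\ge\vzero$, and let $c>0$. If $\vx$ has zero line sums and $x_{ij}\ge-c$ wherever $s_{ij}=0$, then $\ip{\vq}{\vx}\le c\,f(\vq)/\numin$.
\end{lemma}
\begin{proof}
The matrix $\mathbf d=\vnu-\vs+(\numin/c)\vx$ has zero line sums and is nonnegative wherever $s_{ij}=0$. Thus $\vs+\delta\mathbf d$ is doubly stochastic for small $\delta>0$, and the optimality of $\vs$ gives $\ip{\vq}{\mathbf d}\le0$. That is, $(\numin/c)\ip{\vq}{\vx}\le\ip{\vq}{\vs-\vnu}\le\ip{\vq}{\vs-\vlam}=f(\vq)$.
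\end{proof}

Let $P$ be the orthogonal projection onto the matrices of the form $(w_i+\widetilde w_j)_{ij}$, whose orthogonal complement consists of the matrices with zero line sums. Explicitly,
\begin{equation}\label{eq:P}
(P\vx)_{ij}=\frac1n\sum_{j'}x_{ij'}+\frac1n\sum_{i'}x_{i'j}-\frac1{n^2}\sum_{i'j'}x_{i'j'},
\end{equation}
because the right side has the required form and has the same line sums as $\vx$. In particular, $P\vs=P\vnu=\vone/n$ for every $\vs\in\mathcal S^*$.

\section{State Space Collapse through Sublevel Sets}\label{sec:SSC}

In this section, we show that the excess weight has an exponential tail, uniformly in $\epsilon$. For $m\ge0$, define
\[
\cL_m\triangleq\{\vy\in\bR^{n^2}:\vy\ge\vzero,\ f(\vy)\le m\},\qquad
V_m(\vq)\triangleq\min_{\vy\in\cL_m}\|\vq-\vy\|^2.
\]
The set $\cL_m$ is closed and contains $\vzero$, so the minimum is attained.

\begin{lemma}\label{lem:drift}
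For every $m\ge0$ and every state $\vq$,
\begin{equation}\label{eq:drift}
\bE\left[V_m(\vq')-V_m(\vq)\,\middle|\,\vq\right]\le b\,\cI\big(f(\vq)>m-b\big)-2\,[f(\vq)-m]^+.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $f(\vq)\le m-b$. Since $\vq-\vs\le\vq'\le\vq+\va$, in one slot the maximum weight rises by at most $n\amax$ and $\ip{\vq}{\vlam}$ falls by at most $n$. Hence $f(\vq')\le f(\vq)+b\le m$, and both sides of \eqref{eq:drift} are zero.

Otherwise, let $\vy$ be a point of $\cL_m$ nearest to $\vq$. As $\vy\ge\vzero$, taking positive parts does not increase the distance to $\vy$. So $V_m(\vq')\le\|\vq+\va-\vs-\vy\|^2$. Expanding the square and using \eqref{eq:b},
\[
\bE\left[V_m(\vq')-V_m(\vq)\,\middle|\,\vq\right]\le b-2\,\bE\left[\ip{\vq-\vy}{\vs-\vlam}\,\middle|\,\vq\right].
\]
The inner product is at least $f(\vq)-m$, because $\ip{\vq}{\vs-\vlam}=f(\vq)$ and $\ip{\vy}{\vs-\vlam}\le f(\vy)\le m$. It is zero if $f(\vq)\le m$, because then $\vy=\vq$. So it is at least $[f(\vq)-m]^+$.
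\end{proof}

\begin{proposition}\label{prop:tail}
For every $0<\epsilon<1$, the process $\vq(t)$ converges in distribution to a steady-state random vector $\bvq$, and
\begin{equation}\label{eq:tail}
\bE[f(\bvq)-2bk]^+\le b\,2^{-k-1}\qquad\text{for } k=0,1,2,\ldots
\end{equation}
In particular, all moments of $\bvq$ are finite.
\end{proposition}
\begin{proof}
A slot has no arrivals with probability at least $\prod_{ij}(1-\lambda_{ij})>0$. Such a slot removes a packet from a nonempty switch and leaves an empty switch empty. By \eqref{eq:drift} and \eqref{eq:coercive}, the drift of $V_0$ is at most $b-2f(\vq)$, which is at most $-1$ outside a finite set. Foster's criterion now gives the convergence.

Start from $\vq(0)=\vzero$, so that each $\vq(t)$ is bounded, and call the right side of \eqref{eq:drift} $g(\vq)$. Summing \eqref{eq:drift} over time gives $\sum_{t<N}\bE\, g(\vq(t))\ge\bE\, V_m(\vq(N))\ge0$ for all $N$. Since $g\le b$, Fatou's lemma gives $\bE\, g(\bvq)\ge\limsup_t\bE\, g(\vq(t))\ge0$. With $h(m)\triangleq\bE[f(\bvq)-m]^+$, this reads
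\[
2h(m)\le b\,\bP\big(f(\bvq)>m-b\big)\qquad\text{for all } m\ge0.
\]
Therefore $h(0)\le b/2$ and, by Markov's inequality,
\[
2h(m+2b)\le b\,\bP\big(f(\bvq)-m>b\big)\le h(m).
\]
Induction gives \eqref{eq:tail}. Thus $f(\bvq)$ has an exponential tail, and by \eqref{eq:coercive} so does $\sum_{ij}\overline q_{ij}$.
\end{proof}

\begin{remark}
To see why this is a state space collapse, apply Lemma~\ref{lem:opt} to $\vx=\vs-\widetilde{\vs}$, with $\widetilde\vs\in\mathcal S^*$ and $c=1$. Every perfect matching has weight within $f(\vq)/\numin$ of the maximum. So the differences between the weights of the matchings remain of constant order as $\epsilon\downarrow0$.
\end{remark}

\section{Matching Upper and Lower Bounds under MaxWeight}\label{sec:main}

We can now prove the main result. Statements \eqref{eq:MS} and \eqref{eq:limit} below are Theorem~1 of \cite{MS}, with the same constants. There, \eqref{eq:MS} is proved for $\epsilon\le\numin/(2\|\vnu\|)$. We obtain it for all $\epsilon$ from the sharper estimate \eqref{eq:main}.

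\begin{theorem}\label{thm:main}
Consider the systems of Section~\ref{sub:model} under MaxWeight. For every $0<\epsilon<1$, the queue lengths converge in distribution to a random vector $\bvq\se$, and
\begin{equation}\label{eq:main}
-2n\Gamma\le\bE\Big[\sum_{ij}\overline q_{ij}\se\Big]-\Big(1-\frac1{2n}\Big)\frac{\|\vsig\se\|^2}{\epsilon}-\frac{n\epsilon}{2}\le\Gamma,
\end{equation}
where
\[
\Gamma\triangleq\frac{n(\amax+1)}{\numin}\Big(3+2\log_2\frac1\epsilon\Big).
\]
Consequently, for every $r\in\{2,3,\ldots\}$,
\begin{equation}\label{eq:MS}
-B_1(\epsilon,n)\le\bE\Big[\sum_{ij}\overline q_{ij}\se\Big]-\Big(1-\frac1{2n}\Big)\frac{\|\vsig\se\|^2}{\epsilon}\le B_2(\epsilon,n),
\end{equation}
where
\begin{gather*}
B_1(\epsilon,n)=-\frac{n\epsilon}2+n+3n^{2-\frac1r}\epsilon^{-\frac1r}M_r\se,\qquad
B_2(\epsilon,n)=\frac{n(1+\epsilon)}2+2n^{2-\frac1r}\epsilon^{-\frac1r}M_r\se,\\
M_r\se=2^{\frac1r}\max\left(\frac{8(\|\vlam\se\|^2+\|\vsig\se\|^2+n)}{\numin},\
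(\sqrt r\,e)^{\frac1r}\,\frac{16r}{e}\,\frac{n\amax(n\amax+1)}{\numin}\right).
\end{gather*}
Both $B_1$ and $B_2$ are $o(1/\epsilon)$. If $\vsig\se\to\vsig$ as $\epsilon\downarrow0$, then
\begin{equation}\label{eq:limit}
\lim_{\epsilon\downarrow0}\epsilon\,\bE\Big[\sum_{ij}\overline q_{ij}\se\Big]=\Big(1-\frac1{2n}\Big)\|\vsig\|^2.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tail}, the steady state exists and has finite moments. Consider one slot in steady state, so that $\vq$ and $\vq'$ both have the law of $\bvq$. Let $U=\sum_{ij}u_{ij}\le n$. The total queue length has zero mean drift, which gives $\bE\, U=n\epsilon$. The function $\|P\vq\|^2$ also has zero mean drift. Expanding $\|P(\vq+\va-\vs+\vu)\|^2$ gives
\begin{equation}\label{eq:T}
\underbrace{\bE\ip{\vq}{P(\vs-\va)}}_{\cT_1}
=\underbrace{\tfrac12\,\bE\|P(\va-\vs)\|^2}_{\cT_2}
+\underbrace{\bE\ip{\vu}{P(\va-\vs+\tfrac12\vu)}}_{\cT_3}
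+\underbrace{\bE\ip{\vq}{P\vu}}_{\cT_4}.
\end{equation}

The first two terms can be computed exactly. We have $P(\va-\vs)=P(\va-\vlam)-(\epsilon/n)\vone$. The entries of $\va-\vlam$ are centered, and are independent of each other and of $\vq$. The coefficient of $x_{ij}$ in \eqref{eq:P} is $2/n-1/n^2$. Hence
\[
\cT_1=\frac\epsilon n\,\bE\Big[\sum_{ij}q_{ij}\Big],\qquad
\cT_2=\frac1n\Big(1-\frac1{2n}\Big)\|\vsig\se\|^2+\frac{\epsilon^2}2.
\]

Next, the entries of $\va-\vs+\frac12\vu$ lie in $[-1,\amax]$. By \eqref{eq:P}, the entries of its projection are at most $2(\amax+1)=2b/n$ in absolute value. So
\[
\frac n\epsilon\,|\cT_3|\le\frac n\epsilon\cdot\frac{2b}n\,\bE\, U=2nb\le\frac{2b}{\numin}.
\]

We turn to $\cT_4$. The matrix $\vx=P\vu-\vu$ has zero line sums. By \eqref{eq:u}, it satisfies $\ip{\vq}{\vx}=\ip{\vq}{P\vu}$, and it agrees with $P\vu$ wherever $s_{ij}=0$. By \eqref{eq:P}, the entries of $P\vu$ lie in $[-U/n^2,\,2U/n]$. If $U>0$, Lemma~\ref{lem:opt} applied to $-\vx$ and to $\vx$ gives
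\[
-2n\,\frac{Uf(\vq)}{n^2\numin}\le\ip{\vq}{P\vu}\le\frac{Uf(\vq)}{n^2\numin},
\]
and this is trivial if $U=0$. Take $k=\lfloor\log_2(1/\epsilon)\rfloor$, so that $2^{-k-1}\le\epsilon$. Splitting $f$ at the level $2bk$ and using \eqref{eq:tail},
\[
\bE[Uf(\vq)]\le2bk\,\bE\, U+n\,\bE[f(\vq)-2bk]^+\le(2k+1)\,bn\epsilon.
\]
Therefore
\[
-2n\,\frac{(2k+1)b}{\numin}\le\frac n\epsilon\,\cT_4\le\frac{(2k+1)b}{\numin}.
\]
Multiplying \eqref{eq:T} by $n/\epsilon$ proves \eqref{eq:main}, since $(2k+3)b/\numin\le\Gamma$. The limit \eqref{eq:limit} follows because $\epsilon\Gamma\to0$.

It remains to compare constants. The second entry of the maximum shows that $M_r\se\ge5rb/\numin$. Also $3+2\log_2(1/\epsilon)=3+2r\log_2(\epsilon^{-1/r})\le5r\epsilon^{-1/r}$. Thus
\[
\Gamma\le n\Gamma\le n^{2-\frac1r}\epsilon^{-\frac1r}M_r\se,
\]
and \eqref{eq:main} implies \eqref{eq:MS}. Finally, $\|\vlam\se\|^2+\|\vsig\se\|^2+n=\bE\|\va\|^2+n\le b$. So $M_r\se$ is bounded in $\epsilon$, and $B_1$ and $B_2$ are $o(1/\epsilon)$.
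\end{proof}

We close the section with the reason for choosing the functions $V_m$. The function $V_0$ is $\|\vq\|^2$, the classical Lyapunov function for MaxWeight, and its drift gives $\bE f(\bvq)\le b/2$. This alone does not make $\cT_4$ small. Service is wasted in at most a fraction $n\epsilon$ of the slots, but the mean of $f$ could be carried by exactly those slots. Measuring distance from $\cL_m$ instead of from the origin keeps the classical computation intact, and it switches off the positive term $b$ whenever $f\le m-b$. The bound on the mean then becomes a bound on the tail.

\section{Uniform Bernoulli Traffic and Large Switches}

In this section, the arrivals to every queue are Bernoulli with mean $(1-\epsilon)/n$. Then $\amax=1$, $\numin=1/n$ and $\|\vsig\se\|^2=(1-\epsilon)(n-1+\epsilon)$, and the limit \eqref{eq:limit} equals $n-\frac32+\frac1{2n}$. Since \eqref{eq:main} is explicit, we may also let $n$ grow with the load.

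\begin{corollary}\label{cor:uniform}
Under uniform Bernoulli traffic and MaxWeight, for all $n$ and all $0<\epsilon<1$,
\[
\bE\Big[\sum_{ij}\overline q_{ij}\Big]\le\frac n\epsilon+2n^2\Big(3+2\log_2\frac1\epsilon\Big).
\]
Let $n\to\infty$ with $\epsilon=\Theta(n^{-\beta})$. If $\beta>1$, the mean total queue length is at most $(1+o(1))\,n/\epsilon$. If $\beta>2$, it equals $(1+o(1))\,n/\epsilon$.
\end{corollary}
\begin{proof}
Here $\Gamma=2n^2(3+2\log_2(1/\epsilon))$, and $\|\vsig\se\|^2/\epsilon+n\epsilon/2\le n(1-\epsilon)/\epsilon+n=n/\epsilon$. So \eqref{eq:main} gives the inequality. When $\epsilon=\Theta(n^{-\beta})$, we have $\|\vsig\se\|^2=(1+o(1))n$ and $\Gamma=O(n^2\log n)$. Thus $\Gamma=o(n/\epsilon)$ if $\beta>1$, and $2n\Gamma=o(n/\epsilon)$ if $\beta>2$.
\end{proof}

Under any policy, the steady-state mean total queue length is at least $(1-\epsilon)^2(n-1)/(2\epsilon)$ \cite[Theorem~2]{MS}. For $\beta>1$, MaxWeight is therefore within a factor $2+o(1)$ of optimal, and it attains the order $n/\epsilon$ conjectured in \cite{STZ}. The corresponding result in \cite{MS} needs $\beta>4$. According to the recent account of Ameen and Wang \cite{AW}, the only range of $\beta>0$ in which any policy was known to attain this order is $\beta\ge2$, by the policy of Shah, Walton and Zhong \cite{SWZ}. The batching policies of \cite{AW} achieve $O(n/\epsilon^{1+\delta})$ for any fixed $\beta>0$ and $\delta>0$.

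\section{Conclusion}

We have proved the theorem of Maguluri and Srikant, with smaller error terms, from one drift inequality and one drift identity. The inequality controls the excess weight of the best matching, and the excess weight controls the only difficult term of the identity. Some questions are left open by this argument:
\begin{itemize}
\item The lower error term in \eqref{eq:main} is $2n$ times the upper one. Removing this factor would extend the exact asymptotics of Corollary~\ref{cor:uniform} to all $\beta>1$.
\item For $\beta<1$, the error term in Corollary~\ref{cor:uniform} exceeds $n/\epsilon$ by a power of $n$. We do not know whether MaxWeight has optimal scaling in that range.
\item The tail bound \eqref{eq:tail} does not involve $\numin$, but Lemma~\ref{lem:opt} does. Traffic matrices with zero entries would need a substitute for that lemma.
\end{itemize}

\end{document}
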